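\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CCC}{\mathsf{BPP}^0}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\QS}{\mathsf{QS}}
\newcommand{\EHD}{\mathsf{EHD}}
\newcommand{\GHD}{\mathsf{GHD}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\inn}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Tr}{Tr}

\title{No Complete Promise Problem, and a Tight Hierarchy,\\ for Constant-Cost Randomized Communication}
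\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fang, Hambardzumyan, Harms, and Hatami showed that $\CCC$, the class of total communication problems with constant-cost public-coin protocols, has no complete problem. We show that it has no complete \emph{promise} problem either, even if reductions may make almost linearly many queries. For every constant-cost promise oracle, such as \textsc{Gap Hamming Distance} with a fixed gap, some total $n$-bit problem in $\CCC$ needs $\Omega(n/\log n)$ queries. We also prove a hierarchy theorem that is tight up to an additive constant: a total problem of cost $c+12$ needs polynomially many queries to every promise oracle of cost $c$. Finally, we show that an oracle, total or not, is hard for $\CCC$ if and only if it has unbounded VC dimension.
\end{abstract}

\section{Introduction}

With shared randomness, two players can test whether their $n$-bit strings are equal by exchanging a constant number of bits. The class $\CCC$ consists of all total problems that behave like \textsc{Equality} in this respect \cite{HHH23,HWZ22}. One would like to explain the class by a single problem, from which all the others are obtained by deterministic protocols making few oracle queries. Fang, Hambardzumyan, Harms, and Hatami \cite{FHHH24} ruled this out for total oracles and constantly many queries: for each $\cQ\in\CCC$, some \textsc{$k$-Hamming Distance} problem needs $\omega(1)$ queries to $\cQ$.

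The usual remedy when a randomized class lacks complete problems is to allow a promise. Here there is a natural candidate:
\begin{itemize}
\item[-] Each problem in $\CCC$ is solved by one query to \textsc{Gap Hamming Distance}, with a constant gap that depends on the problem \cite{LS09,FGHH25}. One might hope that further queries let a single gap serve for all of $\CCC$.
\item[-] No total extension of \textsc{Gap Hamming Distance} has constant cost \cite{BHHLT25}. So a lower bound against all total oracles in $\CCC$, however strong, does not apply to it.
\end{itemize}
Our main theorem shows that the remedy fails, with a bound that is within a factor $O(\log n)$ of the trivial upper bound $n+1$.

\begin{theorem}\label{thm:main}
For every promise problem $\cQ$ of constant randomized cost, there is a total problem $\cP\in\CCC$ that requires $\Omega(n/\log n)$ queries to $\cQ$ on $n$-bit inputs. If $\cQ$ has cost $c$, then $\cP$ has cost at most $2c+22$ and depends only on $c$.
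\end{theorem}

Next we ask how much costlier than the oracle a hard problem has to be. An oracle of cost $c$ can have VC dimension exponential in $c$, so the hard problem supplied by \cite{FHHH24} has cost exponential in $c$. In fact a constant number of extra bits suffices.

\begin{theorem}\label{thm:hierarchy}
For every $c\in\mathbb N$ there is a total problem of cost at most $c+12$ that, for all large $n$, requires at least $n^{1/(c+10)}$ queries to every promise problem of cost at most $c$.
\end{theorem}

This is tight up to the number $12$, because the set of all matrices of cost $c$ is itself an oracle of cost $c$. The theorem appears to be new even for total oracles and $\omega(1)$ queries. Both theorems also hold for nondeterministic reductions (Remark~\ref{rem:nondet}).

Our last result concerns oracles of arbitrary cost. Call $\cQ$ \emph{hard for $\CCC$} if every problem in $\CCC$ can be solved with $O(1)$ queries to $\cQ$. It is proved in \cite{FHHH24} that a total oracle is not hard if it is \emph{stable}, meaning that it contains no large \textsc{Greater-Than} matrix. We remove both hypotheses and obtain a characterization.

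\begin{theorem}\label{thm:vc}
Let $\cQ$ be any promise problem, and let $d\ge1$.
\begin{enumerate}
\item If $\cQ$ has unbounded VC dimension, then one query to $\cQ$ solves any problem.
\item If $\cQ$ has VC dimension at most $d$, then \textsc{$(4d+2)$-Hamming Distance} requires $\omega(1)$ queries to $\cQ$.
\item If in addition $\cQ$ is total, then some total problem of cost $O(d)$ requires $\Omega(n/d)$ queries to $\cQ$.
\end{enumerate}
In particular, $\cQ$ is hard for $\CCC$ if and only if its VC dimension is unbounded.
\end{theorem}

We prove our main lemma in Section~\ref{sec:lemma}, Theorems~\ref{thm:main} and~\ref{thm:hierarchy} in Section~\ref{sec:results}, and Theorem~\ref{thm:vc} in Section~\ref{sec:vc}. We were not able to remove the factor $\log n$ from Theorem~\ref{thm:main}. This and other gaps are discussed in Section~\ref{sec:discussion}.

\subsection{Preliminaries: Promise Oracles, Margin, and VC Dimension}

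Logarithms are to base $2$.

\subsubsection{Reductions to Promise Problems}

A \emph{promise problem} is a set $\cQ$ of finite matrices with entries in $\{0,1,*\}$. It is \emph{total} if no entry is $*$. Its \emph{cost} $\sR(\cQ)$ is the least $c$ such that each matrix in $\cQ$ has a public-coin protocol of $c$ bits that errs with probability at most $1/3$ on every entry other than $*$. The transcript must determine the output. The class $\CCC$ consists of the total problems of finite cost.

Our hard problems are sequences $\cP=(P_n)$ of total $2^n\times2^n$ matrices. A smaller matrix is brought to this size by duplicating rows and columns.

Following \cite{FHHH24}, let $\QS(\cQ)$ be the closure of $\cQ$ under taking submatrices and permuting or duplicating rows and columns. Thus queries may be of any size.

\begin{definition}[Oracle Protocol]
A $\cQ$-protocol for a total matrix $P:X\times Y\to\zo$ is a binary tree whose leaves are labelled by bits. Each inner node holds a matrix $Q$ on $X\times Y$, which either belongs to $\QS(\cQ)$ or is total and depends on one player's input only (an ordinary bit of communication). On input $(x,y)$, an answer $b\in\zo$ is \emph{legal} at this node if $Q(x,y)\in\{b,*\}$. Every leaf that can be reached by legal answers must have the label $P(x,y)$. The least depth of such a tree is $\sD^\cQ(P)$.
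\end{definition}

So the protocol may ask queries that violate the promise, but it must tolerate either answer.

\subsubsection{Margin and Gap Hamming Distance}

A matrix $Q$ has \emph{margin} $\gamma\in(0,1]$ if there are vectors $\alpha(x),\beta(y)$ in a Euclidean unit ball such that $\inn{\alpha(x),\beta(y)}\ge\gamma$ when $Q(x,y)=1$, and $\inn{\alpha(x),\beta(y)}\le-\gamma$ when $Q(x,y)=0$. A problem has margin $\gamma$ if all its matrices do. The same then holds for every matrix in one of its protocols.

For example, the \textsc{Gap Hamming Distance} problem $\GHD_\gamma$ is defined on $x,y\in\{\pm1\}^k$, for all $k$. Its value is $1$ if $\inn{x,y}\ge\gamma k$, is $0$ if $\inn{x,y}\le-\gamma k$, and is $*$ otherwise. It has margin $\gamma$ and cost $O(1/\gamma^2)$.

\begin{fact}\label{fact:margin}
If $\sR(\cQ)\le c$, then $\cQ$ has margin $2^{-c/2}/3$.
\end{fact}
\begin{proof}
The norm $\gamma_2(M)$ is the least $t$ such that $M/t$ is a matrix of inner products of vectors in a unit ball. Every $\pm1$ matrix satisfies $\gamma_2(M)\le\sqrt{\operatorname{rank}M}$ \cite{LMSS07}. For each choice of the public coins, the $\pm1$ output matrix of the protocol has rank at most $2^c$. So the expected output has $\gamma_2$-norm at most $2^{c/2}$. It is at least $1/3$ on $1$-entries and at most $-1/3$ on $0$-entries.
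\end{proof}

\subsubsection{VC Dimension and $k$-Hamming Distance}

A set of $d$ columns is \emph{shattered} if every string in $\zo^d$ occurs as the restriction of some row to these columns. The VC dimension of $\cQ$ is the supremum of such $d$ over the matrices of $\cQ$. If it is at most $d$, where $d\ge1$, then the same is true of every matrix in a $\cQ$-protocol, and of its negation.

The \textsc{$k$-Hamming Distance} matrix $\EHD_k^n$ has a $1$ at $(x,y)\in\zo^n\times\zo^n$ exactly when $x$ and $y$ differ in $k$ coordinates. For fixed $k$ these matrices form a problem in $\CCC$ \cite{HSZZ06}.

\subsection{Proof Overview and Comparison to Prior Work}

\subsubsection{Prior Techniques}

The proof in \cite{FHHH24} uses the hypergraph Ramsey theorem to make the queries invariant under permutations of the coordinates. Related methods show that the whole \textsc{$k$-Hamming Distance} hierarchy is not complete \cite{FGHH25}. These results are qualitative.

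The polynomial lower bounds that we know of for constant-cost problems concern particular total oracles. G\"o\"os, Harms, and Riazanov \cite{GHR25} proved bounds of $\Omega(\sqrt n)$ against \textsc{Equality} and $\widetilde\Omega(\sqrt n)$ against \textsc{$k$-Hamming Distance}. Adibelli and Tomon \cite{AT26}, extending a point--line construction of Goh and Hatami, found constant-cost $N\times N$ incidence matrices of $\gamma_2$-norm $N^{1/2-\varepsilon}$. These need $\Omega(n)$ \textsc{Equality} queries. All of these bounds use the exact structure of the oracle, such as its $\gamma_2$-norm or its monochromatic rectangles. For a promise oracle we have only inequalities, and only on some of the entries.

\subsubsection{Proof Overview}

In our hard problem, Alice has a polynomial $f$ of degree at most $a$ over an integral domain, Bob has a pair $(u,v)$, and they must decide whether $f(u)=v$. Two properties matter. Different rows share at most $a$ ones, and any $a$ ones of a row are shared with exponentially many other rows.

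Suppose a protocol makes $q$ queries of margin $\gamma$, and colour each $1$-entry by its leaf. By counting, there is a row $x$ with a large monochromatic set $W$ of ones, such that almost every $a$-tuple from $W$ has the same colour in some second row $x'$. This is a form of dependent random choice \cite{FS11}. We then shrink $W$, by updates like those of the perceptron algorithm \cite{Nov62}, until each query's vectors on $W$ are concentrated in every direction. A sample of $a\approx1/\gamma^2$ columns now represents all of $W$. Since $x'$ is accepted on the sample, it must be accepted on most of $W$. Hence $x$ and $x'$ share too many ones.

To make the problem cheap, the players evaluate both sides at a random point, as in the Merlin--Arthur protocols of \cite{AW09,Rub18}. Like \cite{Rub18}, we use function fields with many rational places; this gives Theorem~\ref{thm:main}. For Theorem~\ref{thm:hierarchy}, Bob's message must take only $O(a)$ values. We arrange this with subfield-valued polynomials, which Guruswami and Rudra \cite{GR06} used to show limits on list recovery.

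\section{Flexible Matrices Are Hard for Large-Margin Oracles}\label{sec:lemma}

For a row $x$ of a total matrix $P$, write $N(x)=\{y:P(x,y)=1\}$.

\begin{definition}[Flexibility]
A total matrix is \emph{$(a,m)$-flexible} if:
\begin{enumerate}
\item[(F1)] $|N(x)|=m$ for every row $x$;
\item[(F2)] $|N(x)\cap N(x')|\le a$ for all distinct rows $x,x'$;
\item[(F3)] every tuple of $a$ columns, with repetitions allowed, that lies in $N(x)^a$ for some row $x$ does so for at least $m$ rows $x$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:main}
Let $\cQ$ have margin $\gamma$, let $a\ge4/\gamma^2$, and let $P$ be $(a,m)$-flexible. If $\sD^\cQ(P)\le q$, where $q\ge1$, then
\[
\log m\le5a^2q\log(2aq).
\]
\end{lemma}

We prepare two tools in Section~\ref{sec:setup} and give the proof in Section~\ref{sec:proof}.

\subsection{Setup: Certificates and Localization}\label{sec:setup}

\begin{proposition}[Certificates]\label{prop:cert}
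Suppose that $\cQ$ has margin $\gamma$ and $\sD^\cQ(P)\le q$. Then the $1$-entries of $P$ can be coloured with at most $2^q$ colours so that, for each colour $\kappa$, there are vectors $\alpha_j(x),\beta_j(y)$ in a unit ball, for $j\in[q]$, such that:
\begin{enumerate}
\item[(a)] if $(x,y)$ has colour $\kappa$, then $\inn{\alpha_j(x),\beta_j(y)}\le0$ for every $j$;
\item[(b)] if $P(x,y)=0$, then $\inn{\alpha_j(x),\beta_j(y)}\ge\gamma$ for some $j$.
\end{enumerate}
\end{proposition}
\begin{proof}
At each inner node, fix vectors witnessing the margin. Answer $1$ if the inner product is positive, and $0$ otherwise. These answers are legal. Colour each $1$-entry by the leaf it reaches, which is labelled $1$.

For such a leaf $\kappa$, take the vectors at the nodes on its path, negating Alice's vectors at the nodes where the path takes the answer $1$. If the path is shorter than $q$, add zero vectors. Then (a) holds. A $0$-entry cannot reach $\kappa$ by legal answers. So at some node of the path its value is not $*$ and is opposite to the path's answer, which gives (b).
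\end{proof}

\begin{proposition}[Localization]\label{prop:local}
Let $W_0$ be a nonempty finite set, let $\beta_1,\dots,\beta_q$ map $W_0$ into a unit ball, and let $s,\varepsilon\in(0,1)$. There are $W\subseteq W_0$ with $|W|\ge\varepsilon^{q/s^2}|W_0|$ and centres $\xi_1,\dots,\xi_q$ such that, for every $j$:
\begin{enumerate}
\item[(i)] $\|\beta_j(y)-\xi_j\|\le1$ for all $y\in W$;
\item[(ii)] for every $\theta$ with $\|\theta\|\le1$, fewer than $\varepsilon|W|$ elements $y\in W$ satisfy $\inn{\theta,\beta_j(y)-\xi_j}\ge s$.
\end{enumerate}
\end{proposition}
\begin{proof}
Start with $W=W_0$ and all $\xi_j=0$. While (ii) fails for some $j$ and $\theta$, keep only the elements of $W$ that satisfy the inequality, and replace $\xi_j$ by $\xi_j+s\theta$. Every element that is kept satisfies
\[
\|\beta_j(y)-\xi_j-s\theta\|^2\le\|\beta_j(y)-\xi_j\|^2-2s^2+s^2 .
\]
Thus, after $t$ updates of $\xi_j$, we have $\|\beta_j(y)-\xi_j\|^2\le1-ts^2$ on $W$. This gives (i). Since $W$ stays nonempty, each centre is updated at most $1/s^2$ times. Each update keeps at least an $\varepsilon$ fraction of $W$.
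\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}\label{sec:proof}

Note that $a\ge4$. Set
\[
s=\frac1{2\sqrt a},\qquad\varepsilon=\frac1{2aq},\qquad\Lambda=2^q(2aq)^{4aq}.
\]
We have $\log(2^{q+2}\Lambda^a)\le5a^2q\log(2aq)$. So it suffices to derive a contradiction from the assumption $m\ge2^{q+2}\Lambda^a$. Colour the $1$-entries as in Proposition~\ref{prop:cert}.

\paragraph{Choosing the first row.}
Consider the pairs $(x,\bar y)$ with $\bar y=(y_1,\dots,y_a)\in N(x)^a$. Call such a pair \emph{lonely} if the entries $(x,y_1),\dots,(x,y_a)$ all have one colour, and there is no other row $x'$ for which $(x',y_1),\dots,(x',y_a)$ are all $1$-entries of that colour.

A tuple $\bar y$ occurs in at most $2^q$ lonely pairs, one for each colour. By (F3), if it occurs in any pair then it occurs in at least $m$ pairs. So at most a $2^q/m$ fraction of all pairs are lonely. By (F1), some row $x$ is in at most $(2^q/m)\,m^a$ lonely pairs. Fix this row.

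Let $\kappa$ be the most frequent colour in row $x$, and let $W_0\subseteq N(x)$ be the columns where it occurs. Let $\alpha_j,\beta_j$ be the vectors for $\kappa$. Proposition~\ref{prop:local} gives centres $\xi_j$ and a set $W\subseteq W_0$ with
\[
|W|\ge\varepsilon^{4aq}\,m/2^q=m/\Lambda .
\]
Write $z_j(y)=\beta_j(y)-\xi_j$.

\paragraph{Choosing the second row.}
Draw $y_1,\dots,y_a$ independently and uniformly from $W$. The pair $(x,\bar y)$ is lonely with probability at most $(2^q/m)\Lambda^a\le1/4$.

Let $Z_{j,k}=\sum_{i\le k}z_j(y_i)$, with $Z_{j,0}=0$. Condition on $y_1,\dots,y_{k-1}$, and apply (ii) in the direction of $Z_{j,k-1}$. With probability at least $1-\varepsilon$,
\begin{equation}\label{eq:step}
\inn{Z_{j,k-1},z_j(y_k)}\le s\|Z_{j,k-1}\|.
\end{equation}
So \eqref{eq:step} holds for all $j\in[q]$ and $k\in[a]$ with probability at least $1-aq\varepsilon=1/2$. Fix a tuple for which this happens and $(x,\bar y)$ is not lonely.

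By \eqref{eq:step} and (i), we have $\|Z_{j,k}\|^2\le(\|Z_{j,k-1}\|+s)^2+1$. Since $(sk+\sqrt{k-1})^2+1\le(sk+\sqrt k)^2$, induction gives $\|Z_{j,k}\|\le sk+\sqrt k$.

The entries $(x,y_k)$ all have colour $\kappa$ and the pair is not lonely. So there is a row $x'\ne x$ such that all the entries $(x',y_k)$ have colour $\kappa$. By (a), for every $j$,
\begin{equation}\label{eq:centre}
\inn{\alpha_j(x'),\xi_j}
=\frac1a\sum_{k=1}^a\inn{\alpha_j(x'),\beta_j(y_k)}-\frac1a\inn{\alpha_j(x'),Z_{j,a}}
\le s+\frac1{\sqrt a}.
\end{equation}

\paragraph{The two rows overlap too much.}
Apply (ii) with $\theta=\alpha_j(x')$ for each $j$. All but at most $q\varepsilon|W|\le|W|/2$ columns $y\in W$ satisfy $\inn{\alpha_j(x'),z_j(y)}<s$ for every $j$. For these columns, \eqref{eq:centre} gives
\[
\inn{\alpha_j(x'),\beta_j(y)}<2s+\frac1{\sqrt a}=\frac2{\sqrt a}\le\gamma\qquad\text{for every }j,
\]
and so $P(x',y)=1$ by (b). Since $W\subseteq N(x)$, we obtain
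\[
|N(x)\cap N(x')|\ge\frac{|W|}2\ge\frac m{2\Lambda}>\Lambda>a,
\]
contradicting (F2). \qed

\begin{remark}\label{rem:nondet}
The protocol was used only through Proposition~\ref{prop:cert}. A nondeterministic protocol of cost $q$ is a family of $2^{q_1}$ trees of depth $q_2$, with $q_1+q_2=q$. No $0$-entry may reach a $1$-leaf of any tree by legal answers, and each $1$-entry must have a tree in which all legal answers lead to $1$-leaves. There are at most $2^q$ leaves in all, so the proposition and the lemma hold for these protocols with the same proofs.
\end{remark}

\section{Main Results: Separations within $\CCC$}\label{sec:results}

It remains to construct cheap flexible matrices with $m$ large.

\subsection{The Polynomial Evaluation Problem}

\begin{definition}[Evaluation System]
Let $\bF$ be a finite field, and let $A$ be an $\bF$-algebra that is an integral domain. An \emph{evaluation system of degree $a$} consists of:
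\begin{enumerate}
\item finite-dimensional subspaces $L_1,\dots,L_{a+1}$ of $A$, with $L_iL_j\subseteq L_{i+j}$ whenever $i+j\le a+1$;
\item a nonempty finite set $\Pi$ of $\bF$-algebra homomorphisms $A\to\bF$, such that each nonzero element of $L_{a+1}$ is sent to $0$ by at most $|\Pi|/5$ of them;
\item nonempty sets $U\subseteq L_1$ and $\Sigma\subseteq\bF$, with $\pi(u)\in\Sigma$ for all $u\in U$ and $\pi\in\Pi$.
\end{enumerate}
The rows of its \emph{evaluation matrix} are the polynomials $f(T)=\sum_{i=0}^af_iT^i$ with $f_i\in L_{a+1-i}$. The columns are the pairs $(u,v)\in U\times L_{a+1}$. An entry is $1$ if and only if $f(u)=v$.
\end{definition}

\begin{proposition}\label{prop:eval}
The evaluation matrix is $(a,|U|)$-flexible and has cost at most $\lceil\log|\Sigma|\rceil+4$.
\end{proposition}
\begin{proof}
We have $f(u)\in L_{a+1}$ for all $u\in U$, which gives (F1). A nonzero polynomial of degree at most $a$ over an integral domain has at most $a$ roots, which gives (F2). For (F3), suppose that $f(u_k)=v_k$ for all $k\in[a]$. The same equations hold for each of the $|U|$ distinct polynomials
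\[
f+w\prod_{k=1}^a(T-u_k),\qquad w\in U.
\]
These are rows, since the coefficient of $T^i$ in the added term is a signed sum of products of $a+1-i$ elements of $L_1$.

In the protocol, the public coins choose a uniform $\pi\in\Pi$ and a uniform function $g:\bF\to\zo^3$. Bob sends $\pi(u)$ and $g(\pi(v))$. Alice computes $\pi(f(u))=\sum_i\pi(f_i)\pi(u)^i$ and announces whether its image under $g$ matches. If $f(u)=v$, she always accepts. Otherwise $f(u)-v$ is a nonzero element of $L_{a+1}$, and she accepts with probability at most $1/5+1/8<1/3$.
\end{proof}

\subsection{No Complete Promise Problem for $\CCC$}

We use the tower of Garcia and Stichtenoth.

\begin{theorem}[\cite{GS96}]\label{thm:gs}
For every prime power $\ell$ and every $i\ge1$, there is an algebraic function field of one variable, with full constant field $\bF_{\ell^2}$, that has genus at most $\ell^i$ and at least $(\ell-1)\ell^i$ rational places.
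\end{theorem}

\begin{proposition}\label{prop:ag}
Let $\ell\ge10a+12$ be a prime power, and let $h=\ell^i$ with $i\ge1$. There is an evaluation system of degree $a$ with $\bF=\Sigma=\bF_{\ell^2}$, $U=L_1$, $\dim L_1\ge h$, and $\dim L_j\le2jh+1$ for all $j$.
\end{proposition}
\begin{proof}
Take the function field of Theorem~\ref{thm:gs} and fix a rational place $O$. Let $A$ be the ring of functions with no pole outside $O$. Let $L_j\subseteq A$ consist of the functions with a pole of order at most $2jh$ at $O$. The bounds on the dimensions follow from the Riemann--Roch theorem.

Let $\Pi$ consist of the evaluations at the other rational places. Then $|\Pi|\ge(\ell-2)h\ge10(a+1)h$, while a nonzero element of $L_{a+1}$ has at most $2(a+1)h$ zeros.
\end{proof}

By Fact~\ref{fact:margin}, the next theorem implies Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:main-formal}
For every integer $c\ge0$ there is a total problem $\cP$ with $\sR(\cP)\le2c+22$ such that, for all $n$ large enough in terms of $c$ and every $\cQ$ of margin $2^{-c/2}/3$,
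\[
\sD^\cQ(P_n)=\Omega\big(2^{-5c}\,n/\log n\big).
\]
\end{theorem}
\begin{proof}
Let $\gamma=2^{-c/2}/3$, $a=4/\gamma^2=36\cdot2^c$, and $\ell=2^{c+9}\ge10a+12$. Consider the evaluation matrices given by Proposition~\ref{prop:ag}. They have cost at most $2\log\ell+4=2c+22$.

Since $\dim L_j\le3jh$, the rows and columns can be described with $3h(a+1)(a+2)\log\ell$ bits. Let $P_n$ be the matrix for the largest $h=\ell^i$ that makes this quantity at most $n$. Then $m=|U|$ satisfies
\[
\log m\ge2h\log\ell\ge\frac{2n}{3\ell(a+1)(a+2)}.
\]
By Lemma~\ref{lem:main}, a protocol of depth $q$ satisfies $q\log(2aq)=\Omega(n/(a^4\ell))=\Omega(2^{-5c}n)$. If $q\le n$ and $n\ge2a$, then $\log(2aq)\le2\log n$, and the bound follows.
\end{proof}

\subsection{The Cost Hierarchy}

The factor $2$ in the cost above comes from the alphabet, which has size $\Theta(a^2)$. The next system has an alphabet of size $O(a)$, at the price of a smaller set $U$.

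\begin{proposition}\label{prop:bch}
Let $p\ge5a+6$ be a prime power, and let $k\ge1$. There is an evaluation system of degree $a$ with $\bF=\bF_{p^k}$, $\Sigma=\bF_p$, $\log|U|\ge2^k$, and $\dim L_j\le p^k$ for all $j$.
\end{proposition}
\begin{proof}
Let $A=\bF[z]$, and let $\Pi$ consist of the evaluations at all points of $\bF$. Put $\Delta=1+p+\dots+p^{k-1}$, and let $L_j$ consist of the polynomials of degree at most $j\Delta$. We have
\[
(a+1)\Delta=(a+1)\frac{p^k-1}{p-1}<\frac{p^k}5,
\]
which bounds both the number of zeros and the dimensions. Let $U$ consist of the elements of $L_1$ that take all their values in $\bF_p$. We must show that $U$ is large.

For $I\subseteq\{0,\dots,k-1\}$, put $d(I)=\sum_{i\in I}p^i$. Let $V\subseteq L_1$ be the span of the $2^k$ monomials $z^{d(I)}$. Their degrees are less than $p^k$, so we may identify elements of $V$ with functions on $\bF$. Since $z^{p^k}=z$ on $\bF$, raising $z^{d(I)}$ to the power $p$ shifts $I$ cyclically. So $V$ is closed under taking $p$-th powers pointwise. Hence it is closed under applying the trace $\Tr:\bF\to\bF_p$ pointwise.

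Let $(b_i)$ and $(b_i^*)$ be trace-dual bases of $\bF$ over $\bF_p$. Every $w\in V$ satisfies $w=\sum_ib_i^*\Tr(b_iw)$, and each $\Tr(b_iw)$ lies in $U\cap V$. So the $\bF_p$-space $U\cap V$ spans $V$ over $\bF$, and its dimension is at least $2^k$.
\end{proof}

By Fact~\ref{fact:margin}, the next theorem implies Theorem~\ref{thm:hierarchy}.

\begin{theorem}\label{thm:hier-formal}
For every integer $c\ge0$ there is a total problem $\cP$ with $\sR(\cP)\le c+12$ such that, for all $n$ large enough in terms of $c$ and every $\cQ$ of margin $2^{-c/2}/3$,
\[
\sD^\cQ(P_n)\ge n^{1/(c+10)}.
\]
\end{theorem}
\begin{proof}
Let $a=36\cdot2^c$ and $p=2^{c+8}\ge5a+6$. The evaluation matrices given by Proposition~\ref{prop:bch} have cost at most $\log p+4=c+12$. Their rows and columns can be described with $(a+1)p^kk\log p$ bits, which is at most $(2p)^k$ for large $k$.

Let $P_n$ be the matrix with $k=\lfloor\log n/(c+9)\rfloor$, so that $(2p)^k\le n$. By Lemma~\ref{lem:main}, a protocol of depth $q$ satisfies
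\[
5a^2q\log(2aq)\ge2^k\ge\tfrac12\,n^{1/(c+9)}.
\]
For large $n$ this forces $q\ge n^{1/(c+10)}$.
\end{proof}

We can now locate the power of \textsc{Gap Hamming Distance} up to an additive constant in the cost.

\begin{corollary}
Fix $\gamma\in(0,1]$. Every total problem of cost at most $2\log(1/\gamma)-6$ is solved by one query to $\GHD_\gamma$. Some total problem of cost $2\log(1/\gamma)+O(1)$ requires polynomially many queries to $\GHD_\gamma$.
\end{corollary}
\begin{proof}
The second statement is Theorem~\ref{thm:hier-formal} with $c=\lceil2\log(1/\gamma)\rceil$.

The first is the known reduction of \cite{LS09,FGHH25}. By Fact~\ref{fact:margin} the problem has margin $2\gamma$, and adding two coordinates makes all the vectors unit vectors. The signs of two such vectors with respect to a random hyperplane have correlation $\frac2\pi\arcsin\inn{\alpha,\beta}$. This has the sign of $\inn{\alpha,\beta}$ and absolute value at least $4\gamma/\pi>\gamma$. Sufficiently many independent hyperplanes therefore embed each matrix of the problem in $\GHD_\gamma$.
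\end{proof}

\section{The Oracles That Are Hard for $\CCC$}\label{sec:vc}

We now prove Theorem~\ref{thm:vc}. Item~(1) is the observation, made in \cite{FHHH24}, that $\QS(\cQ)$ contains every total matrix when arbitrarily large sets of columns are shattered.

\subsection{Promise Oracles of Bounded VC Dimension}

Without stability we cannot make the queries invariant under all permutations of the coordinates. We settle for a weaker invariance, and then find a shattered set that respects it.

As in \cite{FHHH24}, the \emph{dominoes} of two strings $x,y$ are the pairs $x_iy_i$, listed in order. The \emph{signature} of $(x,y)$ is the word obtained by writing $+$ for each domino $10$, writing $-$ for each domino $01$, and omitting the others. The following proposition is the Ramsey step of \cite{FHHH24}, stated for arbitrary colourings.

\begin{proposition}\label{prop:ramsey}
For all $K,m$ there is $n=n(K,m)$ such that every $K$-colouring $\chi$ of $\zo^n\times\zo^n$ has the following property. There is a map $\phi:\zo^m\to\zo^n$, which inserts zeros in fixed positions, such that $\chi(\phi(x),\phi(y))$ depends only on the sequence of dominoes of $(x,y)$ other than $00$.
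\end{proposition}
\begin{proof}
For each $S\subseteq[n]$ with $|S|\le m$, there are $3^{|S|}$ pairs whose dominoes other than $00$ occupy exactly the positions $S$. Colour $S$ by the list of the values of $\chi$ on these pairs, in lexicographic order. Apply the hypergraph Ramsey theorem once for each size of $S$. For large $n$, this gives $m$ coordinates within which the colour of $S$ depends only on $|S|$. Let $\phi$ write its input in these coordinates.
\end{proof}

\begin{lemma}\label{lem:signature}
For all $K,m$ there is $n$ such that every $K$-colouring $\chi$ of $\zo^n\times\zo^n$ has the following property. There is a map $\psi:\zo^m\to\zo^n$, which doubles all Hamming distances, such that $\chi(\psi(x),\psi(y))$ depends only on the signature of $(x,y)$.
\end{lemma}
\begin{proof}
Let $n_1=n(K,m)$ and $n=n(K,2n_1)$. Proposition~\ref{prop:ramsey}, applied to $\chi$, gives $\phi:\zo^{2n_1}\to\zo^n$. Let $b:\zo^{n_1}\to\zo^{2n_1}$ replace each $0$ by $01$ and each $1$ by $10$. Define $\chi_1(x,y)=\chi(\phi(b(x)),\phi(b(y)))$.

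Under $b$, each of the dominoes $00$ and $11$ becomes one domino $00$ and one domino $11$. So $\chi_1(x,y)$ does not change when a domino $11$ of $(x,y)$ is replaced by $00$.

Apply Proposition~\ref{prop:ramsey} to $\chi_1$, obtaining $\phi':\zo^m\to\zo^{n_1}$. To evaluate $\chi_1(\phi'(x),\phi'(y))$, we may replace every domino $11$ of $(x,y)$ by $00$, and then disregard all dominoes $00$. So $\psi=\phi\circ b\circ\phi'$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vc}(2)]
Let $t=d+1$. For $S\subseteq[t]$ and $i\in[t]$, define strings of length $4t$ by
\[
x_S=1^t\;w_1\cdots w_t\;1^t,
\qquad
y_i=0^{t-i}1^i\;\,(00)^{i-1}\,10\,(00)^{t-i}\;\,0^i1^{t-i},
\]
where $w_j=10$ if $j\in S$ and $w_j=01$ otherwise. The two outer parts of $y_i$ compensate for the position of its middle $1$, so that the signature of $(x_S,y_i)$ is
\[
(+)^{2t-1}\quad\text{if }i\in S,
\qquad\qquad
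(+)^{t-1}(-)(+)^{t+1}\quad\text{if }i\notin S.
\]

Fix $q$, and let $n$ be given by Lemma~\ref{lem:signature} for $K=3^{2^q}$ and $m=4t$. Suppose that $\EHD^n_{4d+2}$ has a $\cQ$-protocol of depth at most $q$. Colour each input by its values, in $\{0,1,*\}$, at all inner nodes of the tree, and take the map $\psi$ from the lemma. The inputs $(\psi(x_S),\psi(y_i))$ with $i\in S$ all have one colour, and have distance $4t-2=4d+2$. Those with $i\notin S$ also have one colour, and have distance $4t+2$.

At some node, one of these two colours has the value $0$ and the other has the value $1$. Otherwise each node would have an answer legal for both, and a $1$-entry and a $0$-entry could reach the same leaf. The matrix at this node shatters the $d+1$ columns $\psi(y_i)$, a contradiction. So $\sD^\cQ(\EHD^n_{4d+2})>q$ for this $n$, and hence for all larger $n$.
\end{proof}

\subsection{Total Oracles of Bounded VC Dimension}

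For item~(3) we use a signed version of the $\eta$-area of Chattopadhyay, Lovett, and Vinyals \cite{CLV19}. Let $\mu$ denote the uniform measure, and put $\delta=1/(4d)$. For a real matrix $H$, define
\[
\|H\|=\max_R\frac{|\bE_\mu[H\cdot1_R]|}{\mu(R)^{1-\delta}},
\]
where $R$ ranges over the nonempty rectangles.

We need Haussler's packing theorem \cite{Hau95}. It states that in a total matrix of VC dimension at most $d$, a set of rows that pairwise differ in at least an $\varepsilon$ fraction of the columns has size at most $e(d+1)(2e/\varepsilon)^d$. This is at most $(32/\varepsilon)^d$.

\begin{lemma}\label{lem:multiplier}
If $Q$ is a total matrix of VC dimension at most $d$, then the entrywise product satisfies $\|H\circ Q\|\le21\|H\|$.
\end{lemma}
\begin{proof}
Fix a rectangle $R=A\times B$. Define the distance between two rows in $A$ to be the fraction of $B$ on which they differ in $Q$. For $i\ge0$, let $C_i\subseteq A$ be a maximal set with pairwise distances greater than $2^{-i}$. Then $|C_0|=1$ and $|C_i|\le2^{(i+5)d}$.

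Choose $I$ with $2^{-I}<1/|B|$. For $x\in A$, let $\rho_I(x)\in C_I$ agree with $x$ on $B$. For $i=I,\dots,1$, let $\rho_{i-1}(x)$ be the element of $C_{i-1}$ nearest to $\rho_i(x)$, with ties broken by a fixed order. On $R$ we have
\[
Q(x,y)=Q(\rho_0(x),y)+\sum_{i=1}^I\big(Q(\rho_i(x),y)-Q(\rho_{i-1}(x),y)\big).
\]
The first term is the indicator of a subrectangle of $R$. The $i$-th summand has the form
\[
\sum_{z\in C_i}\big(1_{A_z\times B_z^+}-1_{A_z\times B_z^-}\big),
\]
where the sets $A_z=\rho_i^{-1}(z)$ partition $A$, and $\mu(B_z^\pm)\le2^{1-i}\mu(B)$. By concavity,
\[
\sum_{z\in C_i}\mu(A_z)^{1-\delta}\le|C_i|^\delta\mu(A)^{1-\delta}\le2^{(i+5)/4}\mu(A)^{1-\delta}.
\]
Since $1-\delta\ge3/4$, it follows that
\[
|\bE_\mu[(H\circ Q)\cdot 1_R]|
\le\|H\|\,\mu(R)^{1-\delta}\Big(1+\sum_{i\ge1}2\cdot2^{(i+5)/4}\cdot2^{3(1-i)/4}\Big)
\le21\|H\|\,\mu(R)^{1-\delta}.\qedhere
\]
\end{proof}

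\begin{proof}[Proof of Theorem~\ref{thm:vc}(3)]
Take the system of Proposition~\ref{prop:ag} with $a=1$ and $\ell=32$. Put $m=|L_1|$, so that $|L_2|\le m^5$. Let $r=40d$ and $N=m^r$. For $x,y\in L_1^r$, let $P(x,y)=1$ if and only if $\sum_ix_iy_i=0$. This is a function-field analogue of the \textsc{Integer Inner Product} problem of \cite{CLV19}.

Bob can send $\pi(y_1),\dots,\pi(y_r)$ for a random $\pi\in\Pi$, so $P$ has cost $O(d)$. For fixed $x$, the sum is a linear function of $y$ with values in $L_2$. So the $1$-entries have measure at least $m^{-5}$.

Choose a uniformly random $\bF_2$-linear map $\varphi:L_2\to\bF_2$. For each nonzero $u\in L_1$, it vanishes on $uL_1$ with probability $1/m$. By a union bound, we can fix $\varphi$ so that the form $(u,u')\mapsto\varphi(uu')$ on $L_1$ is nondegenerate. Then
\[
H(x,y)=(-1)^{\varphi(\sum_ix_iy_i)}
\]
is an $N\times N$ Hadamard matrix, and it equals $1$ on the $1$-entries of $P$. Its spectral norm is $\sqrt N$, so every rectangle $R$ satisfies
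\[
|\bE_\mu[H\cdot1_R]|\le\min\big\{\mu(R),\sqrt{\mu(R)/N}\big\}\le\mu(R)^{1-\delta}N^{-\delta}.
\]
Hence $\|H\|\le N^{-\delta}=m^{-10}$.

In a $\cQ$-protocol of depth $q$, some $1$-leaf is reached by a set $S$ of measure at least $2^{-q}m^{-5}$. Since $\cQ$ is total, $1_S$ is an entrywise product of at most $q$ total matrices of VC dimension at most $d$. By Lemma~\ref{lem:multiplier},
\[
2^{-q}m^{-5}\le\mu(S)=\bE_\mu[H\cdot1_S]\le21^qm^{-10}.
\]
So $q=\Omega(\log m)$. The input length is $40d\log m$, and successive values of $\log m$ in Proposition~\ref{prop:ag} differ by a bounded factor. Thus $q=\Omega(n/d)$ for all large $n$.
\end{proof}

\section{Discussion and Open Problems}\label{sec:discussion}

For total oracles, Theorem~\ref{thm:vc} leaves only two possibilities: either one query solves everything, or some problem in $\CCC$ needs $\Theta(n)$ queries. For constant-cost promise oracles our bound is weaker by a factor $\log n$. The loss comes from the union bound over the $q$ queries, which forces $\varepsilon=O(1/q)$ in Proposition~\ref{prop:local}. A logarithmic factor also appears in the work of Narang and Tang \cite{NT26} on disjunctions of inner-product constraints.

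\begin{question}
For every $\gamma>0$, is there a problem in $\CCC$ that requires $\Omega(n)$ queries to $\GHD_\gamma$?
\end{question}

Theorem~\ref{thm:main} has a nearly optimal number of queries and Theorem~\ref{thm:hierarchy} has a nearly optimal cost, but we do not obtain both with one problem. It would suffice to find evaluation systems with $|\Sigma|=O(a)$ and $\log|L_{a+1}|=O_a(\log|U|)$, of suitably many sizes.

\begin{question}
Is there a total problem of cost $c+O(1)$ that requires $n^{1-o(1)}$ queries to every oracle of cost $c$?
\end{question}

Finally, when a promise oracle has bounded VC dimension but no constant margin, our bound is only $\omega(1)$.

\begin{question}
For every promise oracle of bounded VC dimension, is there a problem in $\CCC$ that requires $n^{\Omega(1)}$ queries?
\end{question}

\end{document}
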